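# A short proof of Lamaison's theorem on Ramsey upper density, with the optimal lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamaison determined the Ramsey upper density of every locally finite graph up to a factor of 2. We prove this theorem from two short lemmas, using only Ramsey's theorem and a greedy embedding. The same proof improves the lower bound to $b/\max\{2b,\ b+\chi-1,\ 2\chi-4\}$ for graphs with chromatic number $\chi$ and $b$ infinite components. This bound is optimal for all $b$ and $\chi$. We also reprove Lamaison's exact results, including the one for locally finite forests, without the regularity lemma or network flows.

## 1. Introduction

Throughout, $H$ is a countably infinite graph in which every degree is finite. The *upper density* of $A\subseteq\mathbb N$ is $\bar d(A)=\limsup_n |A\cap[n]|/n$. The *Ramsey upper density* $\rho(H)$ is the supremum of those $\delta$ for which every red/blue colouring of the edges of $K_{\mathbb N}$ contains a monochromatic copy of $H$ whose vertex set has upper density at least $\delta$.

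The main theorem of Lamaison [7] is the following.

**Theorem 1 (Lamaison).**

1. If $H$ has infinitely many components, then $\rho(H)\ge 1/2$.
2. Suppose $H$ has finitely many components, $b$ of them infinite, and chromatic number $\chi$. If $\chi=\infty$, then $\rho(H)=0$. Otherwise
$$\min\Big\{\frac{b}{2(\chi-1)},\frac12\Big\}\le\rho(H)\le\min\Big\{\frac{b}{\chi-1},1\Big\}.$$

### Previous proofs

The substantial part is the lower bound in (2). Lamaison adapts an iterated vertex partition of Elekes, Soukup, Soukup and Szentmiklóssy [4] to divide $\mathbb N$ into "shades" of two kinds. He then embeds $H$ by an algorithm that alternates between embedding a vertex and covering a vertex, subject to three invariants.

Corsten, DeBiasio and McKenney [3] independently proved $\rho(H)\ge 1/(2(\chi-1))$, using ultrafilters and a general embedding procedure. Their theorem also covers more colours and some graphs with infinite degrees, but it does not give the factor $b$. I know of no other proof or better general bound.

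### What is new

Section 2 is a complete proof of Theorem 1. It keeps from [4] the idea of repeatedly splitting the vertices according to the colour they send to an infinite set. It makes three simplifications.

* It uses only one kind of set, so the embedding has no cases.
* It maps one colour class of $H$ onto the target set by an arbitrary bijection and puts the rest of $H$ in a set of density zero. No alternation or invariants are needed.
* It treats the two colours independently. A one-colour process is run twice, and Ramsey's theorem shows that the two remainders have finite intersection. No ultrafilter is needed.

The last change also gives the best possible constant.

**Theorem 2.** In Theorem 1(2) with $\chi<\infty$,
$$\rho(H)\ge \frac bM,\qquad\text{where } M=\max\{2b,\ b+\chi-1,\ 2\chi-4\}.$$
For all $b\ge1$ and $\chi\ge2$, some $H$ attains equality.

Since $M\le 2\max\{b,\chi-1\}$, this contains the lower bound in Theorem 1(2), and it is strictly better when $b<\chi-1$. Lamaison remarks that no graph is known for which his lower bound is tight and different from $1/2$. Theorem 2 shows that none exists. For the square of the infinite path, for example, the bound rises from $1/4$ to $1/3$.

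Section 3 gives the extremal examples. Section 4 gives a regularity-free proof of the exact results of [7]. Neither section is needed for Theorem 1.

## 2. Proof of Theorem 1

Fix a red/blue colouring of $K_{\mathbb N}$ and an integer $k\ge1$. A vertex *sees* an infinite set $K$ *in red* if all but finitely many of its edges to $K$ are red.

A set $A$ is *red-supported* if there are infinite sets $K_1,\dots,K_k$, not necessarily distinct, such that for each $i$,
$$\text{every vertex of } A\cup K_{i+1}\cup\dots\cup K_k \text{ sees } K_i \text{ in red.}$$
We call $(K_1,\dots,K_k)$ a *red support* of $A$. The property survives passing to a subset of $A$ and to infinite subsets of the $K_i$. The same definitions apply to blue.

**Lemma 3 (embedding).** Let $H$ be $(k+1)$-colourable with at least $b$ infinite components. Let $A$ be a union of at most $b$ red-supported sets, with $\bar d(A)>0$. Then some red copy of $H$ has upper density at least $\bar d(A)$.

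*Proof.* Write $A=A_1\cup\dots\cup A_m$ and choose a support for each $A_j$. Shrink the $mk$ sets in these supports so that they are pairwise disjoint and have density zero, by picking rapidly increasing elements from them in rotation. Delete their vertices from the $A_j$, make the $A_j$ disjoint, and discard any $A_j$ that is finite. This does not change $\bar d(A)$, so still $1\le m\le b$.

Group the components of $H$ into $m$ infinite graphs $H_1,\dots,H_m$. We embed $H_j$ using only $A_j$ and its support $(K_1,\dots,K_k)$. Partition $V(H_j)$ into independent sets $V_1,\dots,V_{k+1}$ with $V_{k+1}$ infinite. Map $V_{k+1}$ bijectively onto $A_j$.

Then, for $i=k,\dots,1$, map the vertices of $V_i$ one at a time into $K_i$. The current vertex has finitely many embedded neighbours, and their images all see $K_i$ in red. Only finitely many vertices of $K_i$ have been used. So some unused vertex of $K_i$ is joined in red to all these images, and we choose it. ∎

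**Lemma 4 (covering).** For some $(p,q)\in\{(1,k),\ (k,1),\ (k-1,k-1)\}$, all but finitely many vertices can be covered by at most $p$ red-supported sets and at most $q$ blue-supported sets.

*Proof.* Every infinite set has an infinite subset that each vertex sees in red or in blue. Indeed, take infinite subsets $L_1\supseteq L_2\supseteq\cdots$ such that the vertex $v$ sends only one colour to $L_v$, and pick distinct elements, one from each $L_v$.

Put $W_0=\mathbb N$. For $i=1,\dots,k$, as long as $W_{i-1}$ contains an infinite blue clique, choose such a clique $K_i$ that each vertex sees in red or in blue. Let $W_i$ consist of the vertices of $W_{i-1}$ that see $K_i$ in red. Then $W_{i-1}\setminus W_i$ has the blue support $(K_i,\dots,K_i)$.

If all $k$ steps succeed, then $(K_1,\dots,K_k)$ is a red support of $W_k$, because $W_k,K_{i+1},\dots,K_k\subseteq W_i$. This gives $(p,q)=(1,k)$. Otherwise, at most $k-1$ blue-supported sets cover everything outside a set $W$ that contains no infinite blue clique.

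Start again from $\mathbb N$ with the colours exchanged. Either we get $(p,q)=(k,1)$, or at most $k-1$ red-supported sets cover everything outside a set $W'$ that contains no infinite red clique. By Ramsey's theorem $W\cap W'$ is finite, which gives $(p,q)=(k-1,k-1)$. ∎

**The lower bounds in Theorem 1(2) and Theorem 2.** Given at most $p$ sets with union $U$, some at most $b$ of them have a union $A$ with
$$\bar d(A)\ge \frac{b}{\max\{b,p\}}\,\bar d(U).\tag{1}$$
If there are at most $b$ sets, take them all. Otherwise arrange them in a cycle and note that each point of $U$ lies in at least $b$ of the unions of $b$ consecutive sets.

Put $k=\chi-1$ and take the cover from Lemma 4. Let $\delta$ be the largest upper density of a union of at most $b$ of its sets, all supported in the same colour. By (1) and the subadditivity of $\bar d$,
$$1\le\big(\max\{b,p\}+\max\{b,q\}\big)\frac{\delta}{b}\le \max\{2b,\ b+k,\ 2k-2\}\,\frac\delta b=\frac{M\delta}{b}.$$
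Lemma 3 now gives $\rho(H)\ge b/M$.

The remaining parts of Theorem 1 are easy, and we follow [7].

**The upper bounds in Theorem 1(2).** For a positive integer $m<\chi$, colour $xy$ red if $x\equiv y\pmod m$ and blue otherwise. The blue graph is $m$-colourable, so it contains no copy of $H$. In a red copy, each component lies in one residue class. Hence $\rho(H)\le b/m$. Take $m=\chi-1$, or let $m\to\infty$ if $\chi=\infty$.

**Theorem 1(1).** Take a maximal family of disjoint infinite monochromatic cliques. By Ramsey's theorem it covers all but finitely many vertices. So the union of its red cliques, say, has upper density at least $1/2$. Group the components of $H$ into infinite graphs, one for each red clique, and map each bijectively onto its clique. This completes the proof of Theorem 1. ∎

## 3. The bound $b/M$ is attained

We combine the residue colouring above with colouring by the smaller endpoint [5]. The latter is applied to rapidly branching trees in [3].

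Put $k=\chi-1$. Let $T$ be the rooted tree in which each vertex of depth $j$ has $\max\{1,j-k\}$ children. Form $G$ by joining each vertex to its descendants at distance at most $k$. Call the vertex set of a downward path on $k+1$ vertices a *segment*.

Segments are cliques of $G$, and depth modulo $k+1$ is a proper colouring. So $G$ is connected and locally finite, with chromatic number $k+1$. Let $H$ consist of $b$ disjoint copies of $G$.

For $1\le p,q\le k$, partition $\mathbb N$ into sets $R_1,\dots,R_p,B_1,\dots,B_q$, each a union of residue classes. Put $R=\bigcup R_i$ and $B=\bigcup B_j$, and colour as follows.

* Edges inside an $R_i$ are red, and edges between different $R_i$ are blue.
* Edges inside a $B_j$ are blue, and edges between different $B_j$ are red.
* An edge between $R$ and $B$ is red exactly when its smaller end is in $R$.

Consider a red copy of $G$. Each segment has at most $q$ vertices in $B$. It therefore has at least $k+1-q\ge1$ vertices in $R$, and these lie in a single $R_i$.

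*The copy meets $B$ in a set of density zero.* Let $v\in B\cap[n]$ be in the copy. For each child $w$ of $v$, a segment starting with $v,w$ contains a vertex of $R$. That vertex is smaller than $v$, since its edge to $v$ is red. Different children of $v$ give different vertices, and each vertex arises from at most $k$ choices of $v$. Hence the copy's vertices in $B\cap[n]$ have at most $kn$ children in total. For every $D$, only finitely many vertices of $T$ have fewer than $D$ children. So the copy has $o(n)$ vertices in $B\cap[n]$.

*If $q<k$, the copy meets only one $R_i$.* Each segment now has at least two vertices in $R$, so segments sharing $k$ vertices use the same $R_i$. Every vertex lies in a segment, and every segment can be slid upwards, one step at a time, to the unique segment containing the root.

The symmetric statements hold for blue copies. We obtain the following bounds, the last two for $k\ge2$.

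| $(p,q)$ | density of each $R_i$ | density of each $B_j$ | upper bound on $\rho(H)$ |
|---|---|---|---|
| $(1,1)$ | $1/2$ | $1/2$ | $1/2$ |
| $(1,k)$ | $b/(b+k)$ | $1/(b+k)$ | $b/(b+k)$ |
| $(k-1,k-1)$ | $1/(2k-2)$ | $1/(2k-2)$ | $b/(2k-2)$ |

For $k=1$ we have $M=2b$, so the first row suffices. In all cases $\rho(H)\le b/M$, which completes the proof of Theorem 2. ∎

## 4. The exact results without regularity

For an independent set $I$, let $N(I)$ be its neighbourhood. Put
$$\lambda(H)=\liminf_{n\to\infty}\frac1n\min\{|N(I)|: I\text{ independent},\ |I|=n\}.$$
The next statement collects Theorems 3, 4, 11 and 12 of the arXiv version of [7]. The function $f$ is defined in Section 4.1.

**Theorem 5 (Lamaison).**

**(a)** Every $H$ satisfies $\rho(H)\le f(\lambda(H))$.

**(b)** Let $b\le k$ and $r,s$ be positive integers. Let $H$ be properly coloured with $1,\dots,k+1$, and let it be the disjoint union of graphs $H_1,\dots,H_b$. Suppose each $H_j$ contains infinitely many disjoint independent $r$-sets $I$ such that $|N(I)|\le s$ and all of $N(I)$ has colour $k+1$. Then $\rho(H)\ge \frac bk f(s/r)$.

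**(c)** Let $H$ be bipartite. Suppose that for each $\lambda'>\lambda(H)$ it has infinitely many disjoint independent sets $I$, of the same finite positive size, with $|N(I)|\le\lambda'|I|$. Then $\rho(H)=f(\lambda(H))$. This applies to all forests, and to all bipartite graphs whose automorphism group has only infinite orbits.

In [7], the sets in (b) each lie in one component and are "not concentrated in fewer than $b$ components". Then either infinitely many components contain such a set, or $b$ components each contain infinitely many. In both cases the components can be grouped as in (b).

The proof of (b) in [7] uses the regularity lemma and max-flow min-cut. The proofs for paths [2] and factors [1] also use regularity. We keep the degree-sequence idea of [2, 7] and replace both tools by the greedy Lemma 6.

Besides Section 2, we use only the Arzelà–Ascoli theorem and the Kővári–Sós–Turán theorem [6]. The latter says that, for fixed $a$, an $n$-vertex graph with no $K_{a,a}$ has $o(n^2)$ edges. We neither use nor reprove the closed formula for $f$ on $[0,1]$ given in [7].

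### 4.1 The function $f$

A *staircase* is a curve $S=\{(x(\tau),y(\tau)):\tau\ge0\}$, where $x,y$ are non-negative and non-decreasing and $x(\tau)+y(\tau)=\tau$. For $0<\lambda<\infty$ and $u>0$, put
$$\alpha(u)=\min\{x:(x,y)\in S,\ x-y/\lambda\ge u\},\qquad \beta(u)=\min\{y:(x,y)\in S,\ y-x/\lambda\ge u\},$$
with $\min\emptyset=\infty$. Define
$$\kappa(\lambda)=\inf_S\ \limsup_{u\to\infty}\frac{\alpha(u)+\beta(u)}u,\qquad f(\lambda)=1-\frac1{\kappa(\lambda)},\qquad f(0)=1,\quad f(\infty)=\frac12 .$$

This is the function of [7] in rotated coordinates. To see this, put $g=x-y$, which ranges over all 1-Lipschitz functions with $g(0)=0$, and put $\gamma=\frac{\lambda-1}{\lambda+1}$. The first times at which $\gamma\tau+g(\tau)$ and $\gamma\tau-g(\tau)$ reach $\frac{2\lambda}{1+\lambda}u$ are $(1+\lambda)\alpha(u)-\lambda u$ and $(1+\lambda)\beta(u)-\lambda u$. In the notation of [7, Definition 3], this gives
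$$\kappa(\lambda)=\frac{2\lambda}{(1+\lambda)^2}h(\gamma)+\frac{2\lambda}{1+\lambda}.$$

*The function $f$ is continuous on $[0,\infty]$.* Let $\lambda'=(1+\eta)\lambda$ with $\eta>0$. Clearly $\kappa(\lambda')\le\kappa(\lambda)$. If $x-y/\lambda'\ge u$ and $x\le cu$, then $x-y/\lambda\ge u-\eta x\ge(1-c\eta)u$. The same holds with $x$ and $y$ exchanged. So $1/\kappa(\lambda)\ge1/c-\eta$ for every $c>\kappa(\lambda')$, and therefore $0\le f(\lambda)-f(\lambda')\le\eta$.

For the endpoints, suppose by symmetry that the point defining $\alpha(u)$ precedes the one defining $\beta(u)$. Then $\alpha(u)\ge u$ and $\beta(u)\ge u+u/\lambda$, so $\kappa(\lambda)\ge2+1/\lambda$. For $\lambda>1$, the diagonal staircase gives $\kappa(\lambda)\le2\lambda/(\lambda-1)$. These bounds give continuity at $0$ and $\infty$.

### 4.2 Proof of (a)

We use the construction of [7] in these coordinates. By continuity, it suffices to prove $\rho(H)\le1-1/c$ whenever $0<\lambda<\lambda(H)$ and $c>\kappa(\lambda)$. There is a constant $D$ such that $|I|\le|N(I)|/\lambda+D$ for all finite independent sets $I$. Choose $S$ with $\alpha(u)+\beta(u)\le cu$ for all large $u$.

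Partition $\mathbb N$ into a red clique $v_1<v_2<\cdots$ and a blue clique $w_1<w_2<\cdots$. Interleave them so that, for each integer $u\ge1$, the $v_i$ with $i\le\alpha(u)$ and the $w_j$ with $j\le\beta(u)$ together form an initial interval. This is possible because $\alpha$ and $\beta$ are finite, non-decreasing and unbounded. Colour $v_iw_j$ red exactly when some $(x,y)\in S$ has $i\le x$ and $y<j$.

For each $(x,y)\in S$, the set $\{v_i:i\le x\}$ has at most $y$ blue neighbours in total. Since $S$ is monotone, the set $\{w_j:j\le y\}$ has at most $x$ red neighbours in total.

A blue copy of $H$ therefore meets $\{v_i:i\le\alpha(u)\}$ in an independent set with at most $\lambda(\alpha(u)-u)$ neighbours. So it omits at least $u-D-1$ of these vertices. For large $n$ and $u=\lfloor n/c\rfloor$, they all lie in $[n]$. Hence the copy has upper density at most $1-1/c$. The argument for a red copy is symmetric. ∎

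### 4.3 Greedy packing

Fix positive integers $r,s$ and a partition of $\mathbb N$ into finitely many *cells*. In this subsection, each side of a copy of $K_{r,s}$ is required to lie within one cell.

**Lemma 6.** Consider a bipartite graph with parts $Z=\{z_1,\dots,z_m\}$ and $Y$ in $[n]$, in which $\deg z_i\ge \frac sr i$ for all $i$. Then all but $o(n)$ vertices of $Z$ can be covered by disjoint copies of $K_{r,s}$ with $r$ vertices in $Z$ and $s$ in $Y$. The error term is uniform over all such graphs.

*Proof.* Fix $0<\varepsilon<1$. Cut $Z$ into consecutive batches of size $L=\lceil\varepsilon n\rceil$, the last possibly shorter. Skip the first two batches. For each later batch in turn, add copies between that batch and the unused part of $Y$ for as long as possible.

Each vertex of batch $j$ has degree at least $\frac sr(j-1)L$. When this batch is finished, at most $\frac sr(j-2)L$ vertices of $Y$ have been used. So each uncovered vertex of the batch has at least $\frac sr\varepsilon n$ unused neighbours.

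If at least $\varepsilon^2n$ vertices of the batch were uncovered, at least $\frac sr\varepsilon^3n^2$ edges would be available. For large $n$, the Kővári–Sós–Turán theorem would give a complete bipartite graph large enough to contain another copy with each side in one cell. This contradicts the stopping rule.

So at most $2L+\lceil1/\varepsilon\rceil\varepsilon^2n=O(\varepsilon n)$ vertices of $Z$ are uncovered. ∎

Now partition $\mathbb N$ into sets $R$ and $B$, each a union of cells. A *red block* is a red $K_{r,s}$ with its $r$-side in $B$ and its $s$-side in $R$. A *red packing* is a family of disjoint red blocks. It *misses* the vertices of $B$ outside its blocks, and no others. Define the blue notions by exchanging the colours and the roles of $R$ and $B$. Put $\lambda=s/r$.

**Lemma 7.** For every $\theta>1/\kappa(\lambda)$, there is a red or blue packing such that the vertices it does not miss have upper density at least $1-\theta$.

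*Proof.* List $R\cap[n]$ as $v_1,\dots,v_p$ so that the numbers $d_i$ of blue neighbours of $v_i$ in $B\cap[n]$ are non-decreasing. Let $S_n$ be the staircase that has a horizontal step from $(i-1,d_i)$ to $(i,d_i)$ for each $i\le p$ and is otherwise vertical.

**Claim.** If $t\le n$ and $t<\alpha(u)+\beta(u)$ for $S_n$, then some finite packing misses at most $u+e(n)$ vertices of $[t]$. Here $e(n)=o(n)$ does not depend on $t$ or $u$.

To prove the claim, note that $|R\cap[t]|<\alpha(u)$ or $|B\cap[t]|<\beta(u)$.

*Case 1: $|R\cap[t]|<\alpha(u)$.* Then $d_i>\lambda(i-u)$ for all $i\le|R\cap[t]|$. The $i$-th member of $R\cap[t]$ in our list has at least $d_i$ blue neighbours in $B\cap[n]$. Drop the first $\lceil u\rceil$ members and apply Lemma 6 to the rest. This gives the required blue packing.

*Case 2: $q:=|B\cap[t]|<\beta(u)$.* We may assume $q>u$, since otherwise the empty red packing works. The staircase contains a point $(x,q)$, and $q<\beta(u)$ implies $x>\lambda(q-u)$. Put $m=\lfloor\lambda(q-u)\rfloor$, so that $m\le x\le p$.

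For $j\le m$, the point $(j-1,d_j)$ precedes $(x,q)$. Thus $d_j\le q<\beta(u)$, and so $d_j<u+(j-1)/\lambda$. Hence $v_j$ has at least $q-d_j\ge(m-j+1)/\lambda$ red neighbours in $B\cap[t]$.

Apply Lemma 6, with $r$ and $s$ exchanged, to the reversed list $v_m,\dots,v_1$ and $Y=B\cap[t]$. The resulting red packing covers $m-o(n)$ vertices of the list. It therefore covers $q-u-o(n)$ vertices of $B\cap[t]$. This proves the claim.

Next we show that, for infinitely many $t$, some finite packing misses at most $\theta t$ vertices of $[t]$. Suppose not. Choose $c$ with $1/\theta<c<\kappa(\lambda)$. Choose $\sigma_n\to\infty$ with $e(n)=o(\sigma_n)$ and $\sigma_n=o(n)$.

For fixed $u>0$ and large $n$, the integer $t=\lfloor cu\sigma_n\rfloor$ satisfies $t\le n$ and $u\sigma_n+e(n)\le\theta t$. The claim, applied with $u\sigma_n$ in place of $u$, then forces the rescaled staircase $S_n/\sigma_n$ to satisfy
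$$\alpha(u)+\beta(u)\le cu.\tag{2}$$
The coordinates of a staircase are 1-Lipschitz. By Arzelà–Ascoli, a subsequence of the $S_n/\sigma_n$ converges locally uniformly to a staircase $S$. For fixed $u$, the two points witnessing (2) stay bounded, and their subsequential limits witness (2) for $S$. Thus $S$ satisfies (2) for every $u$, contradicting $c<\kappa(\lambda)$.

Finally, take such packings, all of one colour, for $t_1<t_2<\cdots$. Let the $t_i$ grow so fast that the first $i-1$ packings contain $o(t_i)$ vertices in total. Delete from each packing the blocks that meet earlier packings. The union of what remains is the required packing. ∎

### 4.4 Proof of (b)

By Lemma 4, we can partition $\mathbb N$ into the following cells: at most $k$ red-supported sets, at most $k$ blue-supported sets, and a finite set. Let $R$ be the union of the cells of the first kind, and let $B=\mathbb N\setminus R$. Apply Lemma 7 with $1/\kappa(s/r)<\theta<1$. The finite cell meets only finitely many blocks and can be ignored, so by symmetry we may assume that the packing is red.

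For a cell $A\subseteq R$, let $A^+$ be its union with all blocks whose $s$-side lies in $A$. By (1), there are cells $A_1,\dots,A_m\subseteq R$, with $m\le b$, such that
$$\bar d(A_1^+\cup\dots\cup A_m^+)\ge\tfrac bk(1-\theta).$$
We make three adjustments, none of which changes this density.

* Shrink the sets in the supports so that they are disjoint and, together with the blocks meeting them, have density zero. This is possible because the blocks are disjoint and of bounded size. Delete these sets and blocks from the $A_j$ and $A_j^+$.
* Discard any finite $A_j$. Merge some of the $H_j$ if necessary, so that there is one for each remaining $A_j$.
* If $A_j$ has infinitely many blocks, drop an infinite family of them of density zero, keeping their $s$-sides in $A_j$. Now each $A_j$ has infinitely many vertices in no block.

Give all isolated vertices of $H$ colour $k+1$. By local finiteness, $H_j$ contains infinitely many of the given sets $I$ for which the sets $I\cup N(I)$ are pairwise disjoint. Assign a different such $I$ to each block of $A_j$, leaving infinitely many unassigned. Map each assigned $I$ onto the $r$-side of its block, and map $N(I)$ injectively into the $s$-side.

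Each unassigned $I\cup N(I)$ contains a vertex of colour $k+1$. So we can map the remaining vertices of colour $k+1$ in $H_j$ bijectively onto the rest of $A_j$. The vertices still unembedded have no neighbour in an assigned $I$, so the greedy step of Lemma 3 embeds them in the support of $A_j$.

The resulting red copy of $H$ covers every $A_j^+$. Letting $\theta\downarrow1/\kappa(s/r)$ proves (b). ∎

### 4.5 Proof of (c)

This deduction follows [7], with a shorter argument for forests. If $\lambda(H)=\infty$, then Theorem 1 gives $\rho(H)\ge1/2=f(\infty)$, and (a) gives equality.

Otherwise, take a rational $\lambda'>\lambda(H)$. The bipartition of $H$ splits each given set $I$ into two parts with disjoint neighbourhoods. So some non-empty part $I'$ satisfies $|N(I')|\le\lambda'|I'|$. Infinitely many of these parts have the same size $r$ and lie in the same vertex class. By taking unions of a fixed number of them, we may assume that $s=\lambda'r$ is an integer. Part (b), with $b=k=1$, gives $\rho(H)\ge f(\lambda')$. Continuity and (a) then give $\rho(H)=f(\lambda(H))$.

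It remains to check the hypothesis for the two named families. Given a finite set $X$, it suffices to find a non-empty independent set $I$, disjoint from $X$, with $|N(I)|\le\lambda'|I|$ and with size bounded independently of $X$.

*Infinite orbits.* Fix one finite non-empty independent set with $|N(I)|\le\lambda'|I|$. Some automorphism moves it off $X$. This is Neumann's separation lemma, which we prove for all finite $I$ and $X$ by induction on $|I|$.

For $v\in I$, the induction hypothesis gives automorphisms $\pi_1,\pi_2,\dots$ such that the sets $\pi_i(I\setminus\{v\})$ are disjoint from each other and from $X$. If some $\pi_iv\notin X$, we are done. Otherwise, there is a vertex $w$ with $\pi_iv=w$ for infinitely many $i$. Choose an automorphism $\phi$ with $\phi w\notin X$. Then $\phi\pi_i$ works for all but finitely many of these $i$.

*Forests.* Fix $\lambda''$ with $\lambda(H)<\lambda''<\lambda'$. Fix an integer $D$ so large that $\varepsilon=(1+\lambda'')/D$ satisfies $\lambda''+\varepsilon\le\lambda'(1-\varepsilon)$. Deleting $X$ from a suitable large independent set gives a finite non-empty independent set $J$, disjoint from $X$, with $|N(J)|\le\lambda''|J|$.

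Consider the forest on $J\cup N(J)$ formed by the edges meeting $J$, and root its components. It has at most $(1+\lambda'')|J|$ edges. While some component has more than $2D$ edges, take a lowest vertex $v$ in it with at least $D$ edges below it. Each downward branch at $v$ has at most $D$ edges, so some of these branches together have between $D$ and $2D$ edges. Split them off with their own copy of $v$.

There are at most $\varepsilon|J|$ splits, and each final tree has at most $2D+1$ vertices. In each final tree, let $I$ be the set of vertices of $J$ that were never split. All edges at $I$ lie in that tree. Summing over the trees,
$$\sum|N(I)|\le(\lambda''+\varepsilon)|J|\le\lambda'(1-\varepsilon)|J|\le\lambda'\sum|I|.$$
So some non-empty $I$ satisfies $|N(I)|\le\lambda'|I|$, as required. ∎
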